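\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\im}{Im}

\title{From Polynomials to Chains: \\ A Short Proof of the Gurvits--Klein--Leake Capacity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Gurvits--Klein--Leake lower bounds on the capacity of a real stable polynomial, in their strongest form. The earlier proof uses productization, extreme points of transportation polytopes, and an induction on forests. Ours needs none of these, and it is self-contained from the definition of stability. The function whose infimum is the capacity is log-submodular, so it is bounded below by a product of $n$ univariate functions. Each of these is handled by one line of convexity.

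The same argument gives a simply exponential lower bound on strongly Rayleigh probabilities under the original tail hypothesis of Karlin, Klein and Oveis~Gharan. This determines the optimal dependence on $\epsilon$ in their bound, which they left open.
\end{abstract}

\section{Introduction}

Real stable polynomials give a way to turn counting problems into optimization problems. A quantity of interest is written as a coefficient of such a polynomial, and the coefficient is compared with the \emph{capacity}, an infimum over the positive orthant. The best-known instance is Gurvits' proof of the Van der Waerden bound for the permanent \cite{Gur08}. There the gradient of the polynomial at $\bm 1$ equals the exponent of the desired monomial, and this forces the capacity to be $1$.

In other applications the gradient is only close to the exponent. This happens in the analysis of the max entropy algorithm for metric TSP by Karlin, Klein and Oveis~Gharan \cite{KKO21}, who needed to bound the probability that a strongly Rayleigh sample meets $n$ disjoint sets in prescribed numbers of elements. Their bound is doubly exponential in $n$. Gurvits and Leake \cite{GL21} and Gurvits, Klein and Leake \cite{GKL24} obtained simply exponential bounds under hypotheses on the expectations, by proving lower bounds on the capacity. See \cite{KT25,GL26} for later uses of these results. As far as we know, all existing proofs of these capacity bounds for stable polynomials go through the productization theorem of \cite{GL21}, followed by a combinatorial analysis of non-negative matrices.

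In this paper, we work with the polynomial directly. We obtain:
\begin{enumerate}
    \item a short proof of the main capacity bound of \cite{GKL24}, including the refined form used for TSP,
    \item a simply exponential probability bound under the hypothesis of \cite{KKO21}, and
    \item the exact minimum capacity for every gradient to which the refined bound applies.
\end{enumerate}
The earlier proof simplifies the polynomial until it is a sparse product of affine forms. We keep the polynomial and simplify the point at which it is evaluated, until that point takes only two values. The whole proof of the capacity bound is in Sections~\ref{sec:submod}--\ref{sec:finish}.

\section{Main Results} \label{sec:main}

Notation is collected in Section~\ref{sec:overview}, and numbered results of \cite{GKL24} refer to its arXiv version. The following is the main theorem of \cite{GKL24}; the inequality also appears in the arXiv version of \cite{GL21}.

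\begin{theorem}[Main capacity bound; Thm.~2.1 of \cite{GKL24}] \label{thm:main}
Suppose $p \in \R_{\geq 0}[x_1,\ldots,x_n]$ is real stable with $p(\bm 1) = 1$, and $\bm\kappa \in \Z_{\geq 0}^n$ satisfies $\|\bm\kappa - \nabla p(\bm 1)\|_1 < 1$. Then
\[
    \cpc_{\bm\kappa}(p) := \inf_{\bm x > 0} \frac{p(\bm x)}{\bm x^{\bm\kappa}} \geq \big(1 - \|\bm\kappa - \nabla p(\bm 1)\|_1\big)^n.
\]
For each $\bm\kappa > \bm 0$ and each value of the norm in $[0,1)$, some $p$ attains equality.
\end{theorem}

We prove it in a sharper form. Write $\bm\alpha := \nabla p(\bm 1)$ and $V := \{0,1,\ldots,n\}$, and define
\begin{equation} \label{eq:sk}
    c_i := \kappa_i - \alpha_i \quad (i \in [n]), \qquad c_0 := -\sum_{i=1}^n c_i, \qquad s_k := \max_{S \subseteq V,\ |S| = k}\ \sum_{i \in S} c_i \quad (k \in [n]).
\end{equation}

\begin{theorem}[Strongest form of the capacity bound] \label{thm:strong}
Suppose $p \in \R_{\geq 0}[x_1,\ldots,x_n]$ is real stable with $p(\bm 1) = 1$, and $\bm\kappa \in \Z_{\geq 0}^n$ satisfies $|\alpha_S - \kappa_S| < 1$ for all $S \subseteq [n]$. Then
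\[
    \cpc_{\bm\kappa}(p) \geq \prod_{k=1}^n (1 - s_k).
\]
For each $\bm\kappa > \bm 0$ and each such $\bm\alpha$, some $p$ attains equality.
\end{theorem}

The inequality is a symmetric way of writing the strongest bound of \cite{GKL24}, which we recover in its original form in Corollary~\ref{cor:two-term}. Equality was shown there when $\bm\alpha \leq \bm\kappa$. Proposition~\ref{prop:zeros} gives the exact minimum when $\bm\kappa$ has zero entries.

To pass from capacity to coefficients we use Gurvits' inequality, just as \cite{GKL24} does. It states that every real stable $p \in \R_{\geq 0}[x_1,\ldots,x_n]$ and every $\bm\kappa \in \Z_{\geq 0}^n$ satisfy
\begin{equation} \label{eq:gurvits}
    p_{\bm\kappa} \geq \gamma(\bm\kappa) \cpc_{\bm\kappa}(p), \qquad \text{where} \quad \gamma(\bm\kappa) := \prod_{i=1}^n \frac{\kappa_i^{\kappa_i} e^{-\kappa_i}}{\kappa_i!}
\end{equation}
and $0^0 = 1$; see \cite[Cor.~3.6]{Gur09}. This inequality plays no part in the proofs of the two theorems above. Together with Theorem~\ref{thm:main} it gives the following.

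\begin{corollary}[Main coefficient bound; Cor.~2.2 of \cite{GKL24}] \label{cor:coeff}
Under the hypotheses of Theorem~\ref{thm:main},
\[
    p_{\bm\kappa} \geq \gamma(\bm\kappa) \big(1 - \|\bm\kappa - \nabla p(\bm 1)\|_1\big)^n.
\]
For $\bm\kappa > \bm 0$ this is tight up to the factor $\gamma(\bm\kappa)$.
\end{corollary}

\subsection{Application: Strongly Rayleigh Probabilities}

Let $A_1,\ldots,A_n$ be the numbers of elements that a sample from a strongly Rayleigh distribution has in $n$ disjoint sets, and let $\bm\kappa \in \Z_{\geq 0}^n$. Proposition~5.1 of \cite{KKO21} assumes that
\begin{equation} \label{eq:tail}
    \Prob[A_S \geq \kappa_S] \geq \epsilon \quad \text{and} \quad \Prob[A_S \leq \kappa_S] \geq \epsilon \qquad \text{for all } S \subseteq [n],
\end{equation}
and concludes that $\Prob[\bm A = \bm\kappa] \geq f(\epsilon) \cdot \Prob[A_{[n]} = \kappa_{[n]}]$, with $f(\epsilon)$ of order $\epsilon^{2^n}$ for fixed $\bm\kappa$. Its authors ask for the optimal dependence on $\epsilon$. Theorem~2.6 of \cite{GKL24} answers a weak version of this question, in which \eqref{eq:tail} is replaced by
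\begin{equation} \label{eq:mean}
    \big|\E[A_S] - \kappa_S\big| \leq 1 - \epsilon \qquad \text{for all } S \subseteq [n].
\end{equation}
Our argument covers both hypotheses.

\begin{theorem}[Probability bound] \label{thm:prob}
Let $0 < \epsilon \leq 1$. If either \eqref{eq:tail} or \eqref{eq:mean} holds, then
\[
    \Prob[\bm A = \bm\kappa] \geq \epsilon^n \prod_{\kappa_i > 0} \frac{1}{e\sqrt{\kappa_i}}.
\]
\end{theorem}

The power of $\epsilon$ is optimal in both cases. In particular, for fixed $n \geq 2$ and $\bm\kappa > \bm 0$, the best possible $f(\epsilon)$ has order exactly $\epsilon^n$ as $\epsilon \to 0$; see Lemma~\ref{lem:tight}. We do not revisit the TSP analysis itself, and we claim no new approximation factor.

\section{Technical Overview} \label{sec:overview}

\paragraph{Notation.}

Let $\HH$ be the open upper half-plane. A real polynomial in $n$ variables is \textbf{real stable} if it has no zero in $\HH^n$. A distribution $\mu$ on subsets of a finite set is \textbf{strongly Rayleigh} if its generating polynomial $\sum_S \mu(S) \prod_{e \in S} z_e$ is real stable. We write $p_{\bm\nu}$ for the coefficient of $\bm x^{\bm\nu}$ in $p$, and $v_S := \sum_{i \in S} v_i$ for a vector $\bm v$. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

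Given $p$ with non-negative coefficients and $p(\bm 1) = 1$, let $\bm A$ be the random vector with $\Prob[\bm A = \bm\nu] = p_{\bm\nu}$, so that $\E[\bm A] = \bm\alpha$. Put $Z_i := A_i - \kappa_i$ for $i \in [n]$ and $Z_0 := -\sum_{i=1}^n Z_i$. For $S \subseteq V$ we then have $\E[Z_S] = -c_S$ and
\begin{equation} \label{eq:ZS}
    Z_S = \begin{cases} A_S - \kappa_S & \text{if } 0 \notin S, \\ \kappa_{V \setminus S} - A_{V \setminus S} & \text{if } 0 \in S. \end{cases}
\end{equation}
For $\bm x \in \R_{>0}^V$ define
\begin{equation} \label{eq:F}
    F(\bm x) := \E\Big[\prod_{i \in V} x_i^{Z_i}\Big] = \frac{p(\bm y)}{\bm y^{\bm\kappa}}, \qquad \text{where} \quad \bm y := \Big(\frac{x_1}{x_0}, \ldots, \frac{x_n}{x_0}\Big).
\end{equation}
Thus $\cpc_{\bm\kappa}(p) = \inf F$. Note that $F$ is unchanged when $\bm x$ is rescaled, and that it equals $1$ on constant vectors.

\subsection{Conceptual Strategy}

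The proof has three steps.

\paragraph{Step 1: $F$ is log-submodular.}

That is, $F(\bm u) F(\bm v) \geq F(\bm u \vee \bm v) F(\bm u \wedge \bm v)$. This is the only place where stability is used.

\paragraph{Step 2: Cut the point along its level sets.}

Taking $\bm v$ constant in Step 1 splits a point into its parts above and below a given height. Cutting at every height bounds $F(\bm x)$ below by a product of $n$ values of $F$ at two-valued points. Each such value has the form $\E[t^{Z_S}]$ with $t \geq 1$, and the sets $S$ form a chain.

\paragraph{Step 3: Bound each factor.}

Since $Z_S$ is an integer, convexity gives $\E[t^{Z_S}] \geq 1 - s_{|S|}$.

\paragraph{Relation to earlier work.}

The proof in \cite{GKL24} first invokes productization \cite[Thm.~6.2]{GL21} to replace $p$ by a product of affine forms. It then proves that capacity is log-concave in the matrix of those forms, shows that the extreme matrices are supported on forests, counts the leaves, and runs a double induction with two variable-elimination lemmas. None of this is used here.

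The individual tools that we do use are classical. Step 1 amounts to the Rayleigh inequalities for the homogenization of $p$, which is stable by \cite[Thm.~4.5]{BBL09}. We include a direct proof, based on the standard partial fraction expansion of a rational function that maps one half-plane to another. The monotonicity of $\partial_i p / p$ also appears in the barrier method of \cite{MSS15}, and closely related monotonicity properties are used throughout \cite{KKO21}. The derivative test for submodularity is in \cite{Top78}. In logarithmic coordinates $\log F$ is L-convex in the sense of \cite{Mur03}, and cutting along level sets is familiar from the Lov\'asz extension \cite{Lov83}. Our contribution is the observation that these tools yield the sharp capacity bound, by way of Lemma~\ref{lem:chain}.

\subsection{Example: The Univariate Case}

When $n = 1$ only Step 3 is needed. Here $p(x)/x^{\kappa} = \E[x^{Z}]$ with $Z = A - \kappa$. For $x \geq 1$ and every integer $z$ we have $x^z \geq 1 + (1 - 1/x)z$, and so $\E[x^Z] \geq 1 - |\alpha - \kappa|$. For $x < 1$, apply the same inequality to $1/x$ and $-Z$. So this case holds for every polynomial with non-negative coefficients, and the role of stability is only to separate the variables.

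\section{Proof of Application: Strongly Rayleigh Probabilities} \label{sec:application}

We deduce Theorem~\ref{thm:prob} from the results of Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
The polynomial $p(\bm x) := \E[\bm x^{\bm A}]$ arises from the generating polynomial of the distribution by identifying some variables and setting the others to $1$. These operations preserve real stability \cite[Prop.~3.1]{BBL09}. Further, $p(\bm 1) = 1$ and $p_{\bm\kappa} = \Prob[\bm A = \bm\kappa]$. Since $k! \leq e\sqrt{k}\,(k/e)^k$ for $k \geq 1$, it suffices by \eqref{eq:gurvits} to show that $\cpc_{\bm\kappa}(p) \geq \epsilon^n$.

Under \eqref{eq:mean}, taking expectations in \eqref{eq:ZS} gives $s_k \leq 1 - \epsilon$ for all $k$, and Theorem~\ref{thm:strong} applies. Under \eqref{eq:tail}, equation \eqref{eq:ZS} gives
\[
    \E\big[t^{Z_S}\big] \geq \Prob[Z_S \geq 0] \geq \epsilon \qquad \text{for all } S \subseteq V \text{ and } t \geq 1,
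\]
and Lemma~\ref{lem:chain} applies.
\end{proof}

Applying \eqref{eq:gurvits} and Corollary~\ref{cor:two-term} to the same polynomial gives Theorem~4.1 and Corollary~4.2 of \cite{GKL24}. These are the forms of the bound that enter the TSP analysis there.

\section{Proofs of the Main Capacity Bounds} \label{sec:proofs}

Fix a real stable $p \in \R_{\geq 0}[x_1,\ldots,x_n]$ with $p(\bm 1) = 1$, fix $\bm\kappa \in \Z_{\geq 0}^n$, and let $F$ be as in \eqref{eq:F}.

\subsection{Log-submodularity} \label{sec:submod}

\begin{lemma} \label{lem:submod}
For all $\bm u, \bm v \in \R_{>0}^V$ we have $F(\bm u) F(\bm v) \geq F(\bm u \vee \bm v) F(\bm u \wedge \bm v)$.
\end{lemma}
\begin{proof}
Fix $i \in [n]$, $T \subseteq [n]$ and $\bm y \in \R_{>0}^n$. Let $\bm y(t)$ be $\bm y$ with its coordinates in $T$ multiplied by $t$, and consider the real rational function $g(t) := (\partial_i p / p)(\bm y(t))$. We claim that
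\begin{equation} \label{eq:fractions}
    g(t) = r_0 + \sum_{k \geq 1} \frac{r_k}{t + \lambda_k} \qquad \text{(a finite sum, with all } r_k, \lambda_k \geq 0\text{).}
\end{equation}
For $\bm z \in \HH^n$, the roots $\rho$ of $p$ as a polynomial in its $i$th variable lie outside $\HH$. Hence $(\partial_i p / p)(\bm z) = \sum_\rho (z_i - \rho)^{-1}$ has non-positive imaginary part. By continuity this remains true on the closure of $\HH^n$ wherever $p \neq 0$, so $\im g \leq 0$ on $\HH$ away from the poles. Near a pole $t_0$ we have $g(t) \sim r(t - t_0)^{-m}$, which is compatible with this sign condition only if $t_0$ is real, $m = 1$ and $r > 0$. (Non-real poles come in conjugate pairs.) Since $p$ has non-negative coefficients, no pole is positive, and $0 \leq g(t) \leq \deg(p)/y_i$ for $t \geq 1$. The partial fraction expansion of $g$ therefore has the form \eqref{eq:fractions}.

By \eqref{eq:fractions}, $g(t)$ is non-increasing and $t\,g(t)$ is non-decreasing for $t > 0$. Now with $\bm y$ as in \eqref{eq:F},
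\[
    \kappa_i + x_i\, \partial_i \log F(\bm x) = y_i\, \frac{\partial_i p(\bm y)}{p(\bm y)}.
\]
Multiplying $x_j$ by $t$, for $j \in [n] \setminus \{i\}$, turns the right side into $y_i\, g(t)$ with $T = \{j\}$. Dividing $x_0$ by $t$ turns it into $y_i\, t\, g(t)$ with $T = [n]$. So the right side is non-increasing in every $x_j$ with $j \neq i$, and thus $\partial_i \partial_j \log F \leq 0$ for all distinct $i, j \in V$.

Finally, let $\bm w := \bm u \wedge \bm v$. The vectors $\bm a := \bm u - \bm w$ and $\bm b := \bm v - \bm w$ are non-negative with disjoint supports, so
\[
    \log \frac{F(\bm u \vee \bm v) F(\bm u \wedge \bm v)}{F(\bm u) F(\bm v)} = \int_0^1\!\!\int_0^1 \sum_{i \neq j} a_i b_j\, (\partial_i \partial_j \log F)(\bm w + \xi \bm a + \eta \bm b)\, d\xi\, d\eta \leq 0. \qedhere
\]
\end{proof}

\subsection{Capacity Bounds via Chains} \label{sec:chains}

\begin{lemma} \label{lem:chain}
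Given $\bm x \in \R_{>0}^V$, list its entries as $h_1 \geq \cdots \geq h_{n+1}$, breaking ties arbitrarily. Let $S_k \subseteq V$ consist of the indices of the first $k$ entries, and let $t_k := h_k / h_{k+1} \geq 1$. Then
\[
    F(\bm x) \geq \prod_{k=1}^n \E\big[t_k^{Z_{S_k}}\big].
\]
\end{lemma}
\begin{proof}
Let $\bm u_k := \bm x \wedge h_k \bm 1$, and apply Lemma~\ref{lem:submod} to $\bm u_k$ and $h_{k+1} \bm 1$. Their minimum is $\bm u_{k+1}$. Their maximum equals $h_k$ on $S_k$ and $h_{k+1}$ elsewhere, so after rescaling it equals $t_k$ on $S_k$ and $1$ elsewhere. Since $F(h_{k+1} \bm 1) = 1$, we get
\[
    F(\bm u_k) \geq \E\big[t_k^{Z_{S_k}}\big] \cdot F(\bm u_{k+1}).
\]
Chain these inequalities for $k = 1,\ldots,n$, noting that $\bm u_1 = \bm x$ and that $\bm u_{n+1}$ is constant.
\end{proof}

\begin{lemma} \label{lem:secant}
Let $Z$ be an integer-valued random variable with $\E[Z] \geq -s$, where $s \geq 0$. Then $\E[t^Z] \geq 1 - s$ for all $t \geq 1$.
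\end{lemma}
\begin{proof}
Outside the interval $(-1,0)$, the convex function $z \mapsto t^z$ lies above its secant through $z = -1$ and $z = 0$. Hence $t^Z \geq 1 + (1 - 1/t) Z$, and $\E[t^Z] \geq 1 - (1 - 1/t)s \geq 1 - s$.
\end{proof}

\subsection{Proving Theorems~\ref{thm:main} and~\ref{thm:strong}} \label{sec:finish}

Since $c_V = 0$, the average of $c_S$ over all $k$-subsets of $V$ is zero. Together with \eqref{eq:ZS} this gives
\begin{equation} \label{eq:range}
    0 \leq s_k \leq \max_{S \subseteq [n]} |\alpha_S - \kappa_S| \leq \|\bm\kappa - \bm\alpha\|_1.
\end{equation}
So $s_k < 1$ under the hypotheses of either theorem. For any $\bm x$ we have $\E[Z_{S_k}] = -c_{S_k} \geq -s_k$, and Lemmas~\ref{lem:chain} and~\ref{lem:secant} give
\[
    F(\bm x) \geq \prod_{k=1}^n (1 - s_k).
\]
This is the inequality of Theorem~\ref{thm:strong}, and by \eqref{eq:range} it implies that of Theorem~\ref{thm:main}. The equality cases are in Section~\ref{sec:tight}. \qed

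\medskip

The refined bounds of \cite{GKL24} follow by locating the index $0$ among the sorted $c_i$.

\begin{corollary}[Thm.~5.11 and Cors.~5.12--5.13 of \cite{GKL24}] \label{cor:two-term}
Suppose $\bm\epsilon, \bm\delta \in \R_{>0}^n$ satisfy $\delta_{|S|} - 1 \leq \alpha_S - \kappa_S \leq 1 - \epsilon_{|S|}$ for all non-empty $S \subseteq [n]$. Then
\[
    \cpc_{\bm\kappa}(p) \geq \min_{0 \leq \ell \leq n} \prod_{k=1}^{\ell} \epsilon_k \prod_{k=1}^{n-\ell} \delta_k.
\]
In particular, $\cpc_{\bm\kappa}(p) \geq \prod_{k=1}^n \eta_k$ whenever the numbers $\eta_k := 1 - \max_{|S| \leq k} |\alpha_S - \kappa_S|$ are positive.
\end{corollary}
\begin{proof}
Order $V$ so that the $c_i$ are non-increasing, and let $T_k$ be the set of the first $k$ indices, so that $s_k = c_{T_k}$. Let $\ell$ be the number of indices that come after $0$. If $k \leq n - \ell$ then $T_k \subseteq [n]$, so $1 - s_k \geq \delta_k$. If $k > n - \ell$ then $V \setminus T_k$ is a subset of $[n]$ of size $n + 1 - k$, so $1 - s_k \geq \epsilon_{n+1-k}$. Now apply Theorem~\ref{thm:strong}. For the last claim, take $\bm\epsilon = \bm\delta = \bm\eta$ and use $\eta_1 \geq \cdots \geq \eta_n$.
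\end{proof}

\subsection{Examples and Tightness} \label{sec:tight}

The next example is the path construction of \cite[Ex.~5.15]{GKL24}, except that the constant term may sit anywhere along the path. It gives the equality case of Theorem~\ref{thm:strong}.

\begin{example} \label{ex:path}
Let $\bm\kappa > \bm 0$, and let $\bm\alpha$ satisfy $|\alpha_S - \kappa_S| < 1$ for all $S \subseteq [n]$. List $V$ as $\sigma(1),\ldots,\sigma(n+1)$ so that the $c_i$ are non-increasing. Put $w_k := x_{\sigma(k)}$ with $x_0 := 1$, and define
\[
    p(\bm x) := \bm x^{\bm\kappa} \prod_{k=1}^n \Big(1 - s_k + s_k \frac{w_{k+1}}{w_k}\Big).
\]
Each variable occurs in at most one denominator. So $p$ is a product of affine forms with non-negative coefficients, and it is real stable with $p(\bm 1) = 1$. In probabilistic terms, $Z_{\sigma(k)} = B_{k-1} - B_k$, where $B_1,\ldots,B_n$ are independent Bernoulli variables with means $s_1,\ldots,s_n$ and $B_0 = B_{n+1} = 0$. Hence $\E[Z_i] = -c_i$, which says that $\nabla p(\bm 1) = \bm\alpha$. All the ratios $w_{k+1}/w_k$ can tend to $0$ simultaneously, and $\bm A = \bm\kappa$ exactly when all $B_k$ vanish. Therefore
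\[
    \cpc_{\bm\kappa}(p) = p_{\bm\kappa} = \prod_{k=1}^n (1 - s_k).
\]
Giving each affine factor its own copy of the variables produces the generating polynomial of a strongly Rayleigh distribution, in which $A_i$ counts the chosen copies of $x_i$.
\end{example}

\begin{lemma} \label{lem:tight}
Let $\bm\kappa > \bm 0$. The tightness claims of Theorem~\ref{thm:main} and Corollary~\ref{cor:coeff} hold, and \eqref{eq:mean} can hold with $\Prob[\bm A = \bm\kappa] = \epsilon^n$. If $n \geq 2$ and $\epsilon \leq \frac12$, then \eqref{eq:tail} can hold with $\Prob[\bm A = \bm\kappa] = \epsilon^n$ and $\Prob[A_{[n]} = \kappa_{[n]}] \geq \frac12$.
\end{lemma}
\begin{proof}
For the first sentence, take $\bm\alpha = \bm\kappa - (1 - \epsilon)\bm e_1$ in Example~\ref{ex:path}. Then $\|\bm\kappa - \bm\alpha\|_1$ and all the $s_k$ equal $1 - \epsilon$.

For the second, take $\bm\alpha = \bm\kappa - (1 - \epsilon)(\bm e_1 - \bm e_n)$ and the order $1, 0, 2, \ldots, n$. Again every $s_k$ equals $1 - \epsilon$, and
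\[
    \Prob[A_{[n]} = \kappa_{[n]}] = \Prob[Z_0 = 0] = \Prob[B_1 = B_2] \geq \tfrac12.
\]
Each $Z_S$ is an alternating sum of distinct $B_k$. It thus has the law of $D$, $D + B$ or $D - B$, where $D$ is symmetric and integer-valued and $B$ is an independent copy of $B_1$. So
\[
    \Prob[Z_S \geq 0] \geq \Prob[D \geq B] = \tfrac12 \Prob[D \neq 0] + \epsilon\, \Prob[D = 0] \geq \epsilon
\]
for all $S \subseteq V$. By \eqref{eq:ZS}, this is \eqref{eq:tail}.
\end{proof}

When $\bm\kappa$ has zero entries, the bound of Theorem~\ref{thm:strong} need not be attained. This is observed in \cite[Ex.~5.16]{GKL24}, where it is left unclear how to treat those coordinates together in the induction. With chains, one places them at the same height.

\begin{proposition} \label{prop:zeros}
Let $\bm\kappa \in \Z_{\geq 0}^n$ and $\bm\alpha \in \R_{\geq 0}^n$ satisfy $|\alpha_S - \kappa_S| < 1$ for all $S \subseteq [n]$, and suppose $N := \{i \in [n] : \kappa_i = 0\}$ is non-empty. Let $m := |V \setminus N|$, and let $s_k'$ be the sum of the $k$ largest $c_i$ with $i \in V \setminus N$. Then the minimum of $\cpc_{\bm\kappa}(p)$ over real stable $p \in \R_{\geq 0}[x_1,\ldots,x_n]$ with $p(\bm 1) = 1$ and $\nabla p(\bm 1) = \bm\alpha$ equals $\prod_{k=1}^m (1 - s_k')$.
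\end{proposition}
\begin{proof}
We have $s_m' = \alpha_N \geq 0$, and so $0 \leq s_k' \leq s_k < 1$ for all $k \leq m$. For $i \in N$ we have $Z_i \geq 0$, so $F$ is non-decreasing in $x_i$. To bound $F$ from below we may therefore assume that all these coordinates equal $\min_j x_j$, and list them last in Lemma~\ref{lem:chain}. Then $t_k = 1$ for $k > m$ and $S_k \subseteq V \setminus N$ for $k \leq m$. Lemma~\ref{lem:secant} now gives the lower bound.

For equality, order $V \setminus N$ by non-increasing $c_i$ and define $w_1,\ldots,w_m$ as in Example~\ref{ex:path}. Let $w_{m+1} := \sum_{i \in N} \alpha_i x_i / \alpha_N$, or any one of the variables indexed by $N$ if $\alpha_N = 0$. As in that example, the polynomial $\bm x^{\bm\kappa} \prod_{k=1}^m (1 - s_k' + s_k' w_{k+1}/w_k)$ is a product of affine forms with gradient $\bm\alpha$ at $\bm 1$, and its capacity is $\prod_{k=1}^m (1 - s_k')$.
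\end{proof}

\end{document}
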